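\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\bf A Short Proof of the Multi-Bubble Blow-up Asymptotics\\ for an Almost Critical Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Ben Ayed and El Mehdi found the rates and the positions of the interior bubbles formed, as $\e\to0$, by positive solutions of the Dirichlet problem for $-\Delta u+Vu=u^{\frac{n+2}{n-2}-\e}$, where $n\ge4$ and $V>0$. We give a short, self-contained proof of their theorem. The solution is split exactly into nonnegative pieces, one for each bubble, and Pohozaev's identities are applied to a single piece and to a whole cluster. The proof needs no linearized operator, no expansion of the energy functional and no rate of convergence for the remainder. It covers at the same time their result on nonzero weak limits in dimensions $n\ge7$.

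\bigskip
\noindent{\bf MSC 2020}: 35B44, 35B33, 35J25.

\section{Introduction and Main Results}

This paper concerns the slightly subcritical problem
\[
(\mathcal P_{\e,V}):\qquad
\begin{cases}
-\Delta u+Vu=u^{p-\e},\quad u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega .
\end{cases}
\]
Here $\Omega\subset\R^n$ is a bounded smooth domain, $n\ge4$, $p=\frac{n+2}{n-2}$, the function $V\in C^2(\overline\Omega)$ is positive on $\overline\Omega$, and $\e>0$ tends to $0$ along a sequence.

For $V\equiv0$, blow-up at one point was described in \cite{BP,Han,Rey}, and blow-up at several points in \cite{BLR}. K\"onig and Laurain \cite{KL} treated the critical equation with a small negative potential, where the bubbles stay apart. When $V>0$, several bubbles can gather at one point. Ben Ayed and El Mehdi constructed such clusters in \cite{Clus}, and in \cite{BE} they described all interior configurations. Our purpose is to give a simpler proof of that description.

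Recall that the bubbles
\[
\delta_{a,\lambda}(x)=c_0\Big(\frac{\lambda}{1+\lambda^2|x-a|^2}\Big)^{\frac{n-2}2},\qquad c_0=(n(n-2))^{\frac{n-2}4},
\]
solve $-\Delta\delta=\delta^p$ in $\R^n$. As in \cite{BE}, we consider solutions $u_\e$ of $(\mathcal P_{\e,V})$ that have a Struwe decomposition \cite{S} with interior concentration points:
\begin{gather}
u_\e=\omega+\sum_{i=1}^N\delta_{a_{i,\e},\lambda_{i,\e}}+v_\e,\qquad
\|v_\e\|_{H^1(\Omega)}\to0,\quad \lambda_{i,\e}\to\infty,\quad a_{i,\e}\to z_i\in\Omega,\label{H1}\\
\e_{ij}:=\Big(\frac{\lambda_{i,\e}}{\lambda_{j,\e}}+\frac{\lambda_{j,\e}}{\lambda_{i,\e}}+\lambda_{i,\e}\lambda_{j,\e}|a_{i,\e}-a_{j,\e}|^2\Big)^{\frac{2-n}2}\to0\qquad(i\ne j).\label{H2}
\end{gather}
The weak limit $\omega\in H^1_0(\Omega)$ is either $0$ or a solution of $(\mathcal P_{0,V})$.

Let $\sigma_4=1$ and $A_1=c_0^2|\mathbb S^3|$ if $n=4$. Let $\sigma_n=0$ and $A_1=\int_{\R^n}\delta_{0,1}^2$ if $n\ge5$. Set
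\[
A_2=\frac{(n-2)^2}{4n}\int_{\R^n}\delta_{0,1}^{p+1},\qquad
A_3=c_0\int_{\R^n}\delta_{0,1}^p,\qquad
\kappa_1=\frac{A_1}{A_2},\qquad
\kappa_2=\Big(\frac{A_1}{2A_3}\Big)^{\frac1n}\kappa_1^{\frac{n-4}{2n}},
\]
\[
\eta(\e)=\begin{cases}(2/|\ln\e|)^{1/4}&\text{if }n=4,\\ \e^{(n-4)/(2n)}&\text{if }n\ge5,\end{cases}
\qquad\qquad
\beta(\e)=\begin{cases}|\ln\e|&\text{if }n=4,\\ \e^{-1/2}|\ln\e|^{-1}&\text{if }n=5,\\ \e^{-1/2}&\text{if }n\ge6.\end{cases}
\]
Throughout, $\e$ is small and $c,C$ denote positive constants that do not depend on it.

\begin{thm}\label{T1}
Let $n\ge4$, and let $u_\e$ be solutions of $(\mathcal P_{\e,V})$ satisfying \eqref{H1} and \eqref{H2} with $\omega=0$.
\begin{enumerate}
\item[(a)] For every $i$, we have $\nabla V(z_i)=0$ and
\[
\lambda_{i,\e}^2=\kappa_1V(z_i)\,\frac{(|\ln\e|/2)^{\sigma_n}}{\e}\,(1+o(1)).
\]
\item[(b)] Let $z$ be a nondegenerate critical point of $V$, let $I(z)=\{i:z_i=z\}$ and let $m=\#I(z)$.
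\begin{enumerate}
\item[(i)] If $m=0$, then $u_\e$ is uniformly bounded near $z$.
\item[(ii)] If $I(z)=\{i\}$ (the isolated simple case of \cite{BE}), then $\beta(\e)|a_{i,\e}-z|\le C$.
\item[(iii)] If $m\ge2$ (the non-simple case), then for distinct $i,j\in I(z)$,
\[
|a_{i,\e}-z|\le C\eta(\e),\qquad |a_{i,\e}-a_{j,\e}|\ge c\,\eta(\e).
\]
In particular, at least $m-1$ of these points satisfy $|a_{i,\e}-z|\ge c\,\eta(\e)/2$.
\end{enumerate}
\item[(c)] In case (iii), label the indices so that $I(z)=\{1,\dots,m\}$, and put
\[
b_{i,\e}=\kappa_2V(z)^{\frac{n-4}{2n}}\,\eta(\e)^{-1}(a_{i,\e}-z).
\]
Then $(b_{1,\e},\dots,b_{m,\e})$ stays in a compact subset of $\{\xi\in(\R^n)^m:\xi_i\ne\xi_j\text{ for }i\ne j\}$, and each of its limit points is a critical point of
\[
\mathcal F_{z,m}(\xi)=\sum_{i=1}^mD^2V(z)(\xi_i,\xi_i)-\sum_{i=1}^m\sum_{j\ne i}\frac1{|\xi_i-\xi_j|^{n-2}}.
\]
\end{enumerate}
\end{thm}

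The same proof applies when the weak limit does not vanish.

\begin{thm}\label{T2}
Let $n\ge7$, and let $u_\e$ be solutions of $(\mathcal P_{\e,V})$ satisfying \eqref{H1} and \eqref{H2} with $\omega\ne0$. Then (a), (b) and (c) remain true, provided that $\beta(\e)$ is replaced by $\e^{-1/4}$ when $n=7$.
\end{thm}

\begin{rem}
These are Theorems 1.1 and 1.2 of \cite{BE}, where $V\in C^3$ is assumed. Integration by parts shows that the constants of that paper are $c(n)=2c_2(n)=A_1$, $c_2=A_2$ and $\overline c_2=A_3$. Our proof works for any parameters satisfying \eqref{H1} and \eqref{H2}, including the optimized ones used there.

In (c), the power of $V(z)$ is the one obtained in \cite[Proposition 4.5]{BE}; it is misprinted as $\frac{n-4}{n-2}$ in \cite[Theorem 1.1]{BE}. The convergence stated there must be understood along subsequences, since the hypotheses allow the labels in a cluster to be permuted for each $\e$.
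\end{rem}

The proof in \cite{BE} makes the remainder orthogonal to the projected bubbles and their derivatives. It then imports from \cite{Clus} an estimate of this remainder, based on the coercivity of the second variation, and three expansions of the gradient of the energy. Finally, a long case analysis shows that the rates are comparable and that the limit points are critical.

We proceed differently. We first bound $u_\e$ pointwise by the sum of the bubbles. We then cut $\Omega$ into the cells on which a given bubble is the largest, and write $u_\e$ as the sum of the potentials generated by $u_\e^{p-\e}$ on these cells. The Pohozaev identities of a whole cluster do not contain the interactions inside the cluster. They bound the lowest rate from below and give $\nabla V(z_i)=0$. In the dilation identity of the most concentrated bubble, the interactions have a favourable sign, and this bounds the highest rate from above. The two bounds are of the same order, so no case analysis is needed.

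Several of the ideas have earlier sources. Combining pointwise bounds with Pohozaev identities, and using the sign of the interaction, is classical; see \cite{Han,Li,Dr,KL}. Pointwise bounds by a sum of bubbles are due to Druet, Hebey and Robert \cite{DHR} for critical equations on manifolds; see also \cite{Pr}. We prove the bound that we need directly, by running the argument of Brezis and Kato \cite{BK} on the sphere attached to each bubble. A related splitting, in Lebesgue norms, was used by Devillanova and Solimini \cite{DS}. The argument with the closest points in Subsection 4.2 is a limiting form of the one in \cite[Lemma 3.6 and Proposition 4.4]{BE}. The only results that we use without proof are the maximum principle and standard elliptic regularity \cite{GT}, the boundedness of $\omega$ \cite{BK}, and the Hardy--Littlewood--Sobolev inequality.

Section 2 derives the balancing conditions. Section 3 deduces the rates from them, and Section 4 locates the concentration points.

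\section{Pointwise estimates and balancing conditions}

We treat both theorems together and drop the index $\e$. After splitting the sequence into finitely many subsequences and relabelling, we may assume $\lambda_1\le\dots\le\lambda_N$. Write
\[
q=p-\e,\quad k=\frac{n-2}2,\quad \mu_i=\frac1{\lambda_i},\quad
\rho_i(x)=\big(\mu_i^2+|x-a_i|^2\big)^{1/2},\quad
\delta_i=\delta_{a_i,\lambda_i}=c_0\mu_i^k\rho_i^{2-n}.
\]
The function $\rho_i$ is $1$-Lipschitz and bounded on $\Omega$, and $\delta_i^{p-1}\le C\rho_i^{-2}$.

If $\omega=0$, let $\J=\{1,\dots,N\}$. If $\omega\ne0$, let $\J=\{0,1,\dots,N\}$, where the additional bubble $\delta_0=\delta_{0,1}$ is fixed: $a_0=0$ and $\mu_0=1$. Condition \eqref{H2} holds for all distinct $i,j\in\J$. Put $U=\sum_{j\in\J}\delta_j$. Since $\omega$ is bounded, there is a constant $M\ge1$ such that
\begin{equation}\label{start}
u\le MU+|v|\quad\text{in }\Omega,\qquad \|v\|_{L^{p+1}(\Omega)}\to0 .
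\end{equation}
We extend $u$ by zero outside $\Omega$.

\subsection{A pointwise bound}

\begin{lem}\label{resc}
Let $i\ge1$ and $x=a_i+\mu_iy$. As functions of $y\in\R^n$, we have $u/\delta_i\to1$ and $\delta_j/\delta_i\to0$ for $j\ne i$, locally in measure. Moreover, $U^\e\to1$ uniformly in $\Omega$.
\end{lem}

\begin{proof}
Write $\tilde f(y)=\mu_i^kf(a_i+\mu_iy)$. By \eqref{H2}, for $j\ne i$ the function $\tilde\delta_j$ is a bubble whose parameters leave every compact subset of $\R^n\times(0,\infty)$. Hence $\tilde\delta_j\to0$ locally in measure. The same holds for $\tilde\omega$ and $\tilde v$, so $\tilde u\to\delta_{0,1}$ locally in measure.

As $\tilde u$ is bounded in $L^{p+1}$, Vitali's theorem gives $\tilde u\to\delta_{0,1}$ and $\tilde u^q\to\delta_{0,1}^p$ in $L^1_{\rm loc}$. Passing to the limit in the sense of distributions in
\[
-\Delta\tilde u+\mu_i^2V(a_i+\mu_iy)\,\tilde u=\mu_i^{k\e}\,\tilde u^q,
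\]
we find $\mu_i^{k\e}\to1$. The last assertion follows, because $c\mu_N^k\le U\le C\mu_N^{-k}$ in $\Omega$.
\end{proof}

Let $K=(-\Delta)^{-1}$ be the Newtonian potential on $\R^n$, so that $K(\delta^p)=\delta$ for every bubble $\delta$. Set
\[
|g|_{s,\delta}=\Big(\int_{\R^n}|g|^s\,\delta^{p+1}\Big)^{1/s}.
\]

\begin{lem}\label{conf}
Let $\frac n{n-2}<s<\infty$. With constants independent of the bubble $\delta$,
\begin{align}
|K(g\delta^p)|&\le C\,|g|_{n,\delta}\ \delta\qquad\text{in }\R^n,\label{K1}\\
|K(hf)/\delta|_{s,\delta}&\le C_s\,\|h\|_{L^{n/2}(\R^n)}\,|f/\delta|_{s,\delta}.\label{K2}
\end{align}
\end{lem}

\begin{proof}
By translation and dilation we may take $\delta=\delta_{0,1}$. Under the inverse stereographic projection $\pi:\R^n\to\mathbb S^n$, the measure $\delta^{p+1}dx$ becomes a multiple of the surface measure, and
\[
|\pi(x)-\pi(y)|^2=\frac{4|x-y|^2}{(1+|x|^2)(1+|y|^2)}.
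\]
Therefore
\[
\frac{K(g\delta^p)(x)}{\delta(x)}=c\int_{\mathbb S^n}\frac{g(\pi^{-1}\zeta)}{|\pi(x)-\zeta|^{n-2}}\,d\zeta .
\]
The kernel belongs to $L^{n/(n-1)}(\mathbb S^n)$, so H\"older's inequality gives \eqref{K1}.

The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} says that the kernel $|x-y|^{2-n}$ maps $L^t(\R^n)$ boundedly to $L^s(\R^n)$ when $\frac1t=\frac1s+\frac2n<1$. Using finitely many charts, we get the same bound on $\mathbb S^n$. Apply it to $g=(h\delta^{1-p})(f/\delta)$. Since $|h\delta^{1-p}|_{n/2,\delta}=\|h\|_{L^{n/2}}$, H\"older's inequality gives \eqref{K2}.
\end{proof}

\begin{pro}\label{upper}
We have $u\le CU$ in $\Omega$.
\end{pro}

\begin{proof}
Let $h=2u^{p-1}\one_{\{u>2MU\}}$. By \eqref{start}, $u\le2|v|$ where $h\ne0$, so $\|h\|_{L^{n/2}}\to0$. Since $U^\e\to1$, considering separately the sets $\{u\le2MU\}$ and $\{u>2MU\}$ gives
\begin{equation}\label{uq}
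u^q\le C\sum_{j\in\J}\delta_j^p+hu .
\end{equation}
Let $Tf=K(hf)$; this operator preserves positivity. As $V>0$, the maximum principle yields
\[
u\le K(u^q)\le CU+Tu .
\]
By \eqref{K2}, $T$ has norm at most $\frac12$ for each of the norms $f\mapsto|f/\delta_j|_{s,\delta_j}$ with $j\in\J$ and $s\in\{p+1,np\}$. For $s=p+1$ this is the norm of $L^{p+1}(\R^n)$, so $T^lu\to0$ in that space as $l\to\infty$. Iterating the last inequality, and then taking $s=np$, we obtain
\[
u\le C\sum_{j\in\J}W_j,\qquad\text{where}\quad W_j=\sum_{l\ge0}T^l\delta_j\ge\delta_j\quad\text{and}\quad|W_j/\delta_j|_{np,\delta_j}\le C .
\]
As $hu\le2u^p$, \eqref{uq} now gives $u^q\le C\sum_jW_j^p$. By \eqref{K1} with $g=(W_j/\delta_j)^p$, we have $K(W_j^p)\le C\delta_j$. Hence $u\le K(u^q)\le CU$.
\end{proof}

\subsection{Splitting of the solution}

For $i,j\in\J$ with $i\ne j$, define the cells and their interfaces by
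\[
D_j=\{x\in\Omega:\ \delta_j(x)\ge\delta_l(x)\text{ for all }l\in\J\},\qquad \Sigma_{ij}=D_i\cap D_j .
\]
On $\Sigma_{ij}$ we have $\mu_j\rho_i^2=\mu_i\rho_j^2$, so $\Sigma_{ij}$ is contained in a sphere or a hyperplane. Let $u_j$ solve
\begin{equation}\label{piece}
-\Delta u_j+Vu_j=u^q\one_{D_j}\quad\text{in }\Omega,\qquad u_j=0\quad\text{on }\partial\Omega .
\end{equation}
Then $u_j\in W^{2,s}(\Omega)$ for all $s<\infty$, $u_j\ge0$, and $u=\sum_{j\in\J}u_j$.

On $D_j$ we have $\delta_j\le U\le(N+1)\delta_j$. Hence Lemma \ref{resc} and Proposition \ref{upper} give
\begin{equation}\label{g}
u^q\one_{D_j}=g_j\delta_j^p,\qquad 0\le g_j\le C,\qquad g_j(a_j+\mu_j\,\cdot)\to1\ \text{ locally in measure if }j\ge1.
\end{equation}
Also $u\le C\delta_j$ on $D_j$, so dominated convergence shows that
\begin{equation}\label{mass}
\int_{D_j}u^{q+1}\to\int_{\R^n}\delta_{0,1}^{p+1}\qquad(j\ge1).
\end{equation}

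\begin{lem}\label{pieces}
For every $j\in\J$,
\begin{equation}\label{bound}
u_j+\rho_j|\nabla u_j|\le C\delta_j\quad\text{in }\overline\Omega .
\end{equation}
If $j\ge1$, then $|u_j-\delta_j|\le(o(1)+C\rho_j)\delta_j$ uniformly in $\Omega$, and $\nabla(u_j-\delta_j)=o(\delta_j/\rho_j)$ along every sequence of points tending to $z_j$.
\end{lem}

\begin{proof}
The maximum principle gives $u_j\le K(g_j\delta_j^p)\le C\delta_j$, and so $|\Delta u_j|\le C\delta_j\rho_j^{-2}$. Recall the interior estimate
\begin{equation}\label{grad}
|\nabla f(x)|\le Cr^{-1}\|f\|_{L^\infty(B(x,r))}+Cr\|\Delta f\|_{L^\infty(B(x,r))}.
\end{equation}
Fix a small $c>0$. Where $\rho_j\le c$, we get \eqref{bound} from \eqref{grad} with $r=\rho_j(x)/2$. Where $\rho_j\ge c/2$, both $u_j$ and $\Delta u_j$ are $O(\mu_j^k)$. So elliptic estimates up to the boundary give \eqref{bound} where $\rho_j\ge c$.

Now let $j\ge1$. By \eqref{g}, $|g_j-1|_{n,\delta_j}\to0$. Hence \eqref{K1} gives $K(g_j\delta_j^p)=(1+o(1))\delta_j$ uniformly. The function $\psi=K(g_j\delta_j^p)-u_j\ge0$ satisfies $-\Delta\psi=Vu_j\le C\delta_j$ in $\Omega$, and $\psi\le C\rho_j\delta_j$ on $\partial\Omega$. Direct differentiation shows that
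\[
-\Delta(\rho_j\delta_j)\ge(n-3)\,\delta_j/\rho_j\ge c\,\delta_j\quad\text{in }\Omega .
\]
By the maximum principle $\psi\le C\rho_j\delta_j$, which proves the estimate of $u_j-\delta_j$.

Finally, if $x\to z_j$, then $\rho_j(x)\to0$. Apply \eqref{grad} to $f=u_j-\delta_j$ with $r=\theta\rho_j(x)$, where $0<\theta\le\frac12$ is fixed. This gives $\rho_j|\nabla f|/\delta_j\le o(1)/\theta+C\theta$ at $x$. Let $\e\to0$ and then $\theta\to0$.
\end{proof}

For $i\ge1$, put
\[
\tau_i=\mu_i^2|\ln\mu_i|^{\sigma_n},\qquad
\tau_i'=\begin{cases}\mu_i^2&\text{if }n=4,\\ \mu_i^3|\ln\mu_i|&\text{if }n=5,\\ \mu_i^3&\text{if }n\ge6,\end{cases}
\qquad
R=\begin{cases}\mu_1^{n-2}&\text{if }\omega=0,\\ \mu_1^{k}&\text{if }\omega\ne0.\end{cases}
\]
Then $\tau_1\ge\dots\ge\tau_N$, $\tau_i'=o(\tau_i)$ and $R=o(\tau_1)$. The last relation uses $n\ge7$ when $\omega\neq0$. In polar coordinates we find $\int_\Omega\delta_i^2=(A_1+o(1))\tau_i$ and $\int_\Omega\rho_i\delta_i^2\le C\tau_i'$. Thus Lemma \ref{pieces} gives
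\begin{equation}\label{L2}
\int_\Omega u_i^2=(A_1+o(1))\tau_i,\qquad \int_\Omega|x-a_i|\,u_i^2\le C\tau_i' .
\end{equation}

We next compute the effect of one piece on another cell. Write
\[
Z_af=(x-a)\cdot\nabla f+kf,\qquad d_{ij}=\rho_j(a_i).
\]

\begin{lem}\label{inter}
Let $i\ge1$ and $j\in\J\setminus\{i\}$.
\begin{enumerate}
\item[(1)] If $\mu_i\le C\mu_j$, then $\mu_i=o(d_{ij})$, $\e_{ij}=(1+o(1))(\mu_i\mu_j)^kd_{ij}^{2-n}$, and
\[
\int_{\Sigma_{ij}}|x-a_i|\,u^{q+1}=o(\e_{ij}),\qquad \int_{\Sigma_{ij}}u^{q+1}=o(\e_{ij}/d_{ij}).
\]
\item[(2)] If in addition $j\ge1$ and $z_j=z_i$, then
\[
\int_{D_i}u^qZ_{a_i}u_j=(kA_3+o(1))\e_{ij},\qquad
\int_{D_i}u^q\nabla u_j=(n-2)A_3\frac{\e_{ij}}{d_{ij}}\Big(\frac{a_j-a_i}{d_{ij}}+o(1)\Big).
\]
\item[(3)] If $j=0$ or $z_j\ne z_i$, then, whatever the rates,
\[
\int_{D_i}u^q\big(u_j+|\nabla u_j|\big)+\int_{\Sigma_{ij}}u^{q+1}\le C(\mu_i\mu_j)^k\le CR .
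\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $d=d_{ij}$.

(1) The first two claims follow from $\e_{ij}^{-1/k}=\mu_i/\mu_j+d^2/(\mu_i\mu_j)\to\infty$. On $D_i$, the inequality $\delta_j\le\delta_i$ gives
\begin{equation}\label{cell}
\rho_i\le(\mu_i/\mu_j)^{1/2}\rho_j\le C\rho_j,\qquad\text{and hence}\qquad d\le\rho_j+\rho_i\le C\rho_j .
\end{equation}
On $\Sigma_{ij}$ the first inequality is an equality, so there $\rho_i\ge r:=c(\mu_i/\mu_j)^{1/2}d$. Note that $(\mu_i/r)^{n-2}\le C\e_{ij}$, and that $r\ge c(\mu_id)^{1/2}$ because $\mu_j\le d$. A sphere or a hyperplane has area at most $Ct^{n-1}$ inside any ball of radius $t$. Summing over dyadic values of $\rho_i$, we get for $s=0,1$
\[
\int_{\Sigma_{ij}}\rho_i^su^{q+1}\le C\mu_i^n\int_{\Sigma_{ij}}\rho_i^{s-2n}
\le C\Big(\frac{\mu_i}r\Big)^{n-2}\mu_i^2r^{s-3}
\le C\e_{ij}\,d^{s-1}\Big(\frac{\mu_i}d\Big)^{\frac{s+1}2}=o(\e_{ij}d^{s-1}).
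\]

(2) By \eqref{bound} and \eqref{cell}, on all of $D_i$ we have
\[
|Z_{a_i}u_j|+d\,|\nabla u_j|\le C\delta_j\le C\delta_j(a_i).
\]
Let $x=a_i+\mu_iy$ with $y$ fixed. Then $x\to z_j$ and $|x-a_i|=o(d)$, so $\rho_j(x)/d\to1$. By Lemma \ref{pieces},
\[
\frac{Z_{a_i}u_j(x)}{\delta_j(a_i)}=k+o(1),\qquad \frac{d\,\nabla u_j(x)}{\delta_j(a_i)}=(n-2)\frac{a_j-a_i}d+o(1).
\]
Moreover, $u^q\one_{D_i}\,dx=\mu_i^k\,g_i(a_i+\mu_iy)\,\delta_{0,1}^p(y)\,dy$ and $\mu_i^k\delta_j(a_i)=(c_0+o(1))\e_{ij}$. Both formulas follow from \eqref{g} by dominated convergence.

(3) Here $\rho_i+\rho_j\ge c$ in $\Omega$. Splitting $\Omega$ according to which of $\rho_i,\rho_j$ is larger, we bound the first integral by
\[
C\int_\Omega\delta_i^p\,\frac{\delta_j}{\rho_j}\le C\mu_j^k\int_\Omega\delta_i^p+C\mu_i^{k+2}\mu_j^k\int_\Omega\rho_j^{1-n}\le C(\mu_i\mu_j)^k .
\]
The second integral is symmetric in $i$ and $j$, so we may assume $\mu_i\le\mu_j$; this is automatic if $j=0$. Then (1) applies, with $d\ge c$.
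\end{proof}

\subsection{The balancing conditions}

\begin{pro}\label{bal}
Let $z\in\{z_1,\dots,z_N\}$, $I(z)=\{i\ge1:z_i=z\}$ and $m=\#I(z)$. Then
\begin{align}
A_1V(z)\sum_{i\in I(z)}\tau_i&\le(mA_2+o(1))\e+o(\tau_1),\label{CL}\\
|\nabla V(z)|\sum_{i\in I(z)}\tau_i&=o(\tau_1).\label{CA}
\end{align}
If $i\in I(z)$ and $\mu_i\le C\mu_j$ for all $j\in I(z)$, then, with sums over $j\in I(z)\setminus\{i\}$,
\begin{align}
A_1V(z)\tau_i&=(A_2+o(1))\e+(kA_3+o(1))\sum_j\e_{ij}+o(\tau_1),\label{EL}\\
\frac12\Big(\int_\Omega u_i^2\Big)\nabla V(a_i)&=(n-2)A_3\sum_j\frac{\e_{ij}}{d_{ij}}\Big(\frac{a_j-a_i}{d_{ij}}+o(1)\Big)+O(\tau_i'+R).\label{EA}
\end{align}
\end{pro}

\begin{proof}
Let $I\subset\{1,\dots,N\}$ and $a\in\Omega$. Put $w=\sum_{i\in I}u_i$ and $D=\bigcup_{i\in I}D_i$. By \eqref{piece}, $-\Delta w+Vw=u^q\one_D$. Multiplying by $Z_aw$ and integrating over $\Omega$, we get Pohozaev's identity
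\[
\int_Du^qZ_aw=-\int_\Omega\Big(V+\frac12(x-a)\cdot\nabla V\Big)w^2-\frac12\int_{\partial\Omega}|\nabla w|^2(x-a)\cdot\nu .
\]
The last term is $O(R)$ by \eqref{bound}. The set $D$ has finite perimeter, since its boundary lies in the union of $\partial\Omega$ and the $\Sigma_{ij}$ with $i\in I$, $j\notin I$. The divergence theorem gives
\[
\int_Du^qZ_au=-\Big(\frac n{q+1}-k\Big)\int_Du^{q+1}+\frac1{q+1}\int_{\partial D}u^{q+1}(x-a)\cdot\nu .
\]
Here $u=0$ on $\partial\Omega$, and $\frac n{q+1}-k=(\frac{k^2}n+o(1))\e$. Subtract the two identities, and use \eqref{mass} and $u-w=\sum_{j\notin I}u_j$. With sums over $i\in I$ and $j\in\J\setminus I$, we obtain
\begin{multline}\label{P1}
\int_\Omega\Big(V+\frac12(x-a)\cdot\nabla V\Big)w^2=(A_2\,\#I+o(1))\e+\sum_{i,j}\int_{D_i}u^qZ_au_j\\
+O\Big(R+\sum_{i,j}\int_{\Sigma_{ij}}|x-a|\,u^{q+1}\Big).
\end{multline}
The same computation with $\nabla$ in place of $Z_a$ gives
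\begin{equation}\label{P2}
\frac12\int_\Omega w^2\,\nabla V=\sum_{i,j}\int_{D_i}u^q\nabla u_j+O\Big(R+\sum_{i,j}\int_{\Sigma_{ij}}u^{q+1}\Big).
\end{equation}

First take $I=I(z)$ and $a=z$. By Lemma \ref{inter}(3), all the sums are $O(R)=o(\tau_1)$. By \eqref{L2}, $\int_\Omega|x-z|w^2=o(\tau_1)$. Hence
\[
V(z)\int_\Omega w^2=(mA_2+o(1))\e+o(\tau_1),\qquad \nabla V(z)\int_\Omega w^2=o(\tau_1).
\]
The pieces are nonnegative, so $w^2\ge\sum_{i\in I}u_i^2$. Now \eqref{CL} and \eqref{CA} follow from \eqref{L2}.

Next take $I=\{i\}$ and $a=a_i$. Use Lemma \ref{inter}(1),(2) for $j\in I(z)$ and Lemma \ref{inter}(3) for the other indices. Together with \eqref{L2}, this turns \eqref{P1} into \eqref{EL} and \eqref{P2} into \eqref{EA}.
\end{proof}

\section{Determination of the concentration rates}

The rates are found by comparing the condition for a cluster with the conditions for its members.

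\begin{pro}\label{rates}
For every $i\in\{1,\dots,N\}$,
\[
\tau_i=\frac{(1+o(1))\,\e}{\kappa_1V(z_i)},\qquad |\ln\mu_i|=(1+o(1))\frac{|\ln\e|}2 .
\]
In particular, $\mu_1\le C\mu_N$, and $\mu_i/\mu_j\to1$ whenever $z_i=z_j$.
\end{pro}

\begin{proof}
Condition \eqref{CL} at $z=z_1$ gives $\tau_1\le C\e$. Condition \eqref{EL} applies to $i=N$, and its interaction terms are positive, so $\e\le C\tau_N$. Thus $c\e\le\tau_i\le C\e$ for all $i$. Taking logarithms gives the second formula, and then $\mu_1\le C\mu_N$.

Consequently \eqref{EL} holds for every $i$. Sum it over a cluster $I(z)$ and compare with \eqref{CL}:
\[
mA_2\e+(kA_3+o(1))\sum_{i\ne j\in I(z)}\e_{ij}=A_1V(z)\sum_{i\in I(z)}\tau_i+o(\e)\le mA_2\e+o(\e).
\]
Hence $\e_{ij}=o(\e)$ in each cluster, and \eqref{EL} reduces to $A_1V(z_i)\tau_i=(A_2+o(1))\e$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Since $\lambda_i^2=|\ln\mu_i|^{\sigma_n}/\tau_i$, Proposition \ref{rates} gives the rate in (a). The $\tau_i$ are comparable, so \eqref{CA} gives $\nabla V(z_i)=0$. This proves (a). Assertion (b)(i) follows from Proposition \ref{upper}.

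Let $z$ be a nondegenerate critical point with $I=I(z)\ne\emptyset$, and put
\[
\ell=\kappa_2^{-1}V(z)^{-\frac{n-4}{2n}}\eta(\e).
\]
For distinct $i,j\in I$, Proposition \ref{rates} and Lemma \ref{inter}(1) give $\mu_j=o(d_{ij})$. Therefore
\[
d_{ij}=(1+o(1))|a_i-a_j|,\qquad \e_{ij}=(1+o(1))\mu_i^{n-2}|a_i-a_j|^{2-n}.
\]
Inserting the rates in the definitions of $\tau_i$, $\tau_i'$ and $R$, we also find
\[
\frac{2A_3\,\mu_i^{n-2}}{A_1\tau_i}=(1+o(1))\ell^n,\qquad \frac{\tau_i'+R}{\tau_i}\le\frac C{\beta(\e)}=o(\ell).
\]
When $\omega\ne0$, the ratio $R/\tau_i$ is of order $\e^{(n-6)/4}$, which accounts for the value of $\beta$ for $n=7$. Dividing \eqref{EA} by $\frac12\int_\Omega u_i^2$, we obtain for every $i\in I$
\begin{equation}\label{force}
\nabla V(a_i)=(n-2)\ell^n\sum_{j\in I\setminus\{i\}}\Big(\frac{a_j-a_i}{|a_j-a_i|^n}+\frac{o(1)}{|a_j-a_i|^{n-1}}\Big)+O\Big(\frac1{\beta(\e)}\Big).
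\end{equation}
On the other hand, nondegeneracy gives
\begin{equation}\label{nd}
|a_i-z|\le C|\nabla V(a_i)| .
\end{equation}

\subsection{Case of a single bubble}

If $I=\{i\}$, the sum in \eqref{force} is empty, and \eqref{nd} yields (b)(ii).

\subsection{Case of a cluster}

Suppose $m\ge2$. Let $b_i=(a_i-z)/\ell$, as in (c), and let $t=\min_{i\ne j\in I}|b_i-b_j|$. Then \eqref{force} reads
\begin{equation}\label{bforce}
\ell^{-1}\nabla V(z+\ell b_i)=(n-2)\sum_{j\in I\setminus\{i\}}\frac{b_j-b_i}{|b_j-b_i|^n}+o(1+t^{1-n}).
\end{equation}

We claim that $t\ge c$. Otherwise, pass to a subsequence along which $t\to0$, the minimum is attained by a fixed pair $(i_0,i_1)$, and each $(b_j-b_{i_0})/t$ either converges or tends to infinity. Let $I'$ be the set of indices for which it converges, and call the limits $\xi_j$. These limits are distinct, and $i_0,i_1\in I'$. Multiplying \eqref{bforce} by $t^{n-1}$, we get for $i\in I'$
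\[
t^{n-1}\ell^{-1}\nabla V(a_i)\to(n-2)F_i,\qquad F_i:=\sum_{j\in I'\setminus\{i\}}\frac{\xi_j-\xi_i}{|\xi_j-\xi_i|^n}.
\]
Since $|\nabla V(a_i)-\nabla V(a_{i_0})|\le C\ell t$ for $i\in I'$, the vectors $F_i$ are all equal. Their sum is zero by antisymmetry, so they all vanish. This is impossible, because
\[
\sum_{i\in I'}F_i\cdot\xi_i=-\sum_{i,j\in I',\ i<j}|\xi_i-\xi_j|^{2-n}<0 .
\]
The claim is proved.

The right-hand side of \eqref{bforce} is therefore bounded, and \eqref{nd} gives $|b_i|\le C$. This proves (b)(iii) and the compactness in (c). If $\overline b$ is a limit point of $(b_i)_{i\in I}$, then \eqref{bforce} gives
\[
D^2V(z)\,\overline b_i-(n-2)\sum_{j\in I\setminus\{i\}}\frac{\overline b_j-\overline b_i}{|\overline b_j-\overline b_i|^n}=0\qquad(i\in I).
\]
The left-hand side equals $\frac12\nabla_{\xi_i}\mathcal F_{z,m}(\overline b)$. This proves (c), and with it both theorems. \qed

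\begin{thebibliography}{99}

\bibitem{BLR} A. Bahri, Y.Y. Li and O. Rey, \emph{On a variational problem with lack of compactness: the topological effect of the critical points at infinity}, Calc. Var. Partial Differential Equations 3 (1995), 67--93.

\bibitem{BE} M. Ben Ayed and K. El Mehdi, \emph{Multi-bubble blow-up analysis for an almost critical problem}, arXiv preprint, February 2025.

\bibitem{Clus} M. Ben Ayed and K. El Mehdi, \emph{Bubbles clustered inside for almost-critical problems}, Open Math. (2025), doi:10.1515/math-2025-0163; arXiv:2502.03235.

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{BP} H. Brezis and L.A. Peletier, \emph{Asymptotics for elliptic equations involving critical growth}, in: Partial Differential Equations and the Calculus of Variations, Vol. I, Birkh\"auser, 1989, 149--192.

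\bibitem{DS} G. Devillanova and S. Solimini, \emph{Concentration estimates and multiple solutions to elliptic problems at critical growth}, Adv. Differential Equations 7 (2002), 1257--1280.

\bibitem{Dr} O. Druet, \emph{From one bubble to several bubbles: the low-dimensional case}, J. Differential Geom. 63 (2003), 399--473.

\bibitem{DHR} O. Druet, E. Hebey and F. Robert, \emph{Blow-up Theory for Elliptic PDEs in Riemannian Geometry}, Mathematical Notes 45, Princeton University Press, 2004.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Han} Z.-C. Han, \emph{Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 159--174.

\bibitem{KL} T. K\"onig and P. Laurain, \emph{Fine multibubble analysis in the higher-dimensional Brezis--Nirenberg problem}, arXiv:2211.00595.

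\bibitem{Li} Y.Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, Part I}, J. Differential Equations 120 (1995), 319--410.

\bibitem{LL} E.H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Pr} B. Premoselli, \emph{A priori estimates for finite-energy sign-changing blowing-up solutions of critical elliptic equations}, arXiv:2111.02470.

\bibitem{Rey} O. Rey, \emph{Proof of two conjectures of H. Brezis and L.A. Peletier}, Manuscripta Math. 65 (1989), 19--37.

\bibitem{S} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.

\end{thebibliography}

\end{document}
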